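\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}
\def\bR{{\mathbf R}}
\def\bS{{\mathbf S}}
\def\bE{{\mathbf E}}
\def\N{{\cal N}}
\def\E{{\cal E}}
\def\half{\tfrac12}
\def\qed{\hfill$\Box$}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\Mix}{Mix}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\TV}{TV}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Ropt}{\Risk^{\rm opt}}
\newcommand{\step}[1]{\medskip\par\noindent{\bf #1$^0$.}}
\newtheorem{proposition}{Proposition}[section]

\title{Near-Optimal Estimation of Linear Forms\\ when the Covariance Depends on the Signal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
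In Gaussian noise with known covariance, the minimax risk of estimating a linear form of a signal from a convex set is determined by the hardest pair of signals, and it is nearly attained by solving a convex program. We determine when this theorem of Donoho remains true if both the mean and the covariance are affine functions of the signal.

Suppose we have $K$ observations in $\bR^d$, the covariances are block-diagonal with blocks of size at most $r$, and the confidence level is $1-\epsilon$. If $K\ge C(r+\ln(1/\epsilon))$, a two-stage estimate given by a convex program attains the two-point lower bound up to an absolute constant. This holds for every convex signal set, whatever the dimension and the conditioning of the covariances, and the estimate comes with a confidence interval that adapts to the unknown covariance. The condition on the block size cannot be relaxed. Without block structure, the worst ratio of the minimax risk to the two-point bound lies between $c(d/K)^{1/6}$ and $C(1+d/K)^{1/2}$. Estimates that are quadratic in the observations can lose a factor of order $\sqrt d$ even for diagonal covariances.
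\end{abstract}

\section{Introduction}
This paper takes up a question left open by Juditsky and Nemirovski \cite{JN16}: how well can a linear form of a signal be estimated when the signal drives the covariance of Gaussian observations as well as their mean? In the basic version of the problem we observe $K$ independent copies of
\[
\zeta\sim\N(\mu(x),\Theta(x)),\qquad \zeta\in\bR^d,
\]
where $\mu(\cdot)$ and $\Theta(\cdot)$ are known affine mappings and $x$ is an unknown point of a convex set $X$. We want to recover an affine function $G(x)$ with confidence $1-\epsilon$. Variance components, linear functionals of structured covariance matrices, heteroscedastic regression and inverse problems with signal-dependent noise are all of this form.

If the observations generated by two signals $y,z$ cannot be told apart reliably, no estimate has risk below $\half|G(y)-G(z)|$. We call the best bound obtained in this way the {\sl two-point bound}. When $\Theta$ does not depend on $x$, Donoho \cite{Don94} showed that an affine estimate attains this bound up to a constant, for every convex $X$. In general, as we show, the answer depends on how $K$ compares with the size of the blocks into which the matrices $\Theta(x)$ simultaneously split.
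\begin{itemize}
\item Let the blocks have size at most $r$, and let $K\ge C(r+\ln(1/\epsilon))$. Then an estimate given by a convex program is within an absolute constant of the two-point bound (Proposition \ref{p:main}). Nothing depends on the number of blocks or on the conditioning of $\Theta(x)$. In particular, if the covariances commute, $C\ln(1/\epsilon)$ observations suffice in any dimension.
\item The dependence on $r$ is of the right order. For $K\ll d$ there are convex problems whose minimax risk exceeds the two-point bound by a factor $c(d/K)^{1/6}$ (Proposition \ref{p:fail}). Another convex program never loses more than $C(1+d/K)^{1/2}$ (Proposition \ref{p:few}).
\item Even for diagonal covariances, every estimate that is a polynomial of degree at most two in the observations can be suboptimal by a factor of order $\sqrt d$ (Proposition \ref{p:quad}).
\end{itemize}

The link between two-point bounds and minimax risks of linear forms goes back to Ibragimov and Khasminskii \cite{IK84}. Donoho and Liu \cite{DL91} developed it for convex families of distributions, and Donoho \cite{Don94} for indirect observations in Gaussian noise. Juditsky and Nemirovski \cite{JN09} extended it, with efficient algorithms, to ``good observation schemes,'' which include Poisson and discrete observations; see also \cite{JN18,JN20}. Polyanskiy and Wu \cite{PW19} derived it from convex duality under weaker assumptions. In the exponential-family results of \cite{Don94,JN09,PW19}, the near-optimal estimate is affine in the sufficient statistic. By Proposition \ref{p:quad}, no such result can cover our model.

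The closest work is \cite{JN16}. It proves near-optimality for sub-Gaussian observations in the ``direct product case,'' where the noise parameters are unrelated to the part of the signal that $G$ depends on. For forms involving the covariance it builds estimates that are quadratic in the observations, with risk bounds but with no general guarantee of optimality. Our estimate has a different ancestry. Weighting by estimated variances is classical in the Neyman--Scott problem \cite{NS48,FR78,CC88} and in Rao's MINQUE theory \cite{Rao71}, where it is studied for linear models, mostly asymptotically. We need a finite-sample guarantee for arbitrary convex sets.

Technically, we insert pilot estimates of the covariances into the bias--variance program of \cite{Don94}. When the number of blocks is large, many of the pilots are badly wrong, and the optimizer is attracted to exactly those blocks whose noise has been underestimated. We control this effect by a replace-one argument, in the spirit of algorithmic stability \cite{BE02}. The counterexample for $K\ll d$ is built from two random codes and uses soft covering \cite{Wyner,HV93}.

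Section \ref{s:setup} describes the model and the lower bound. Section \ref{s:main} contains the construction and the main result. Section \ref{s:few} treats the case of fewer observations than dimensions. The proofs are in the appendix.

\medskip\noindent{\bf Notation.} $\bS^r$ is the space of symmetric $r\times r$ matrices, $\succeq$ is the semidefinite order, and $\|\cdot\|_F$ is the Frobenius norm. For probability distributions, $\aff(P,Q)=\int\min(dP,dQ)=1-\TV(P,Q)$, and $\KL$ is the Kullback--Leibler divergence. The letters $C,c$ denote positive absolute constants which may change from line to line. Unless stated otherwise, $\epsilon\in(0,1/8]$ and
\[
L=\ln(1/\epsilon).
\]

\section{Gaussian families with signal-dependent covariance}\label{s:setup}
\subsection{Situation and goal}
We are given a nonempty convex set $X$ in a Euclidean space, an affine function $G$, and affine mappings $\mu_j(x)\in\bR^{r_j}$, $\Theta_j(x)\in\bS^{r_j}$, $1\le j\le n$, such that $\Theta_j(x)\succ0$ on $X$. We observe $n$ groups of vectors
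\begin{equation}\label{model}
\zeta_{jk}\sim\N(\mu_j(x),\Theta_j(x)),\qquad 1\le k\le K_j,\ \ 1\le j\le n,
\end{equation}
all independent, with $x\in X$ unknown. Their joint distribution is denoted by $P_x$. The block-diagonal model of the introduction is the case $K_j\equiv K$. A family with no block structure is the case $n=1$.

As in \cite{JN16}, $\Risk_\epsilon(\wh g)$ is the smallest $\rho$ such that $P_x\{|\wh g-G(x)|>\rho\}\le\epsilon$ for all $x\in X$, and $\Ropt_\epsilon$ is its infimum over all Borel estimates. The two-point bound is
\[
\TP_\epsilon=\half\sup\{G(y)-G(z):\ y,z\in X,\ \aff(P_y,P_z)>2\epsilon\}.
\]
An estimate with risk below $\half[G(y)-G(z)]$ yields a test between $P_y$ and $P_z$ with total error at most $2\epsilon$. Hence $\TP_\epsilon\le\Ropt_\epsilon$.

\subsection{The local modulus}
Let $\E=\prod_j(\bR^{r_j}\times\bS^{r_j})$ and $m(x)=(\mu_j(x),\Theta_j(x))_j\in\E$. For $f=(h_j,H_j)_j\in\E$ put $\langle f,m(x)\rangle=\sum_j[h_j^T\mu_j(x)+\Tr(H_j\Theta_j(x))]$. A collection $\Theta=(\Theta_j)_j$ of positive definite matrices defines a pair of dual norms on $\E$:
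\begin{align*}
\|f\|_\Theta^2&=\sum_j K_j^{-1}\left[h_j^T\Theta_jh_j+\Tr(H_j\Theta_jH_j\Theta_j)\right],\\
|(a_j,A_j)_j|_\Theta^2&=\sum_jK_j\left[a_j^T\Theta_j^{-1}a_j+\|\Theta_j^{-1/2}A_j\Theta_j^{-1/2}\|_F^2\right].
\end{align*}
We write $\|\cdot\|_x$ and $|\cdot|_x$ when $\Theta=\Theta(x)$. Up to constants, $|\cdot|_x$ is the Fisher metric at $x$. If $\Theta_j\preceq\lambda\Theta_j'$ for all $j$, with $\lambda\ge1$, then
\begin{equation}\label{mono}
\|f\|_\Theta\le\lambda\|f\|_{\Theta'}\quad\mbox{and}\quad|\cdot|_{\Theta'}\le\lambda|\cdot|_\Theta .
\end{equation}
The {\sl local modulus} at $x$ and its supremum are
\[
\omega(x)=\half\sup\left\{G(y)-G(z):\ y,z\in X,\ |m(y)-m(z)|_x\le2\sqrt L\right\},\qquad\omega_*=\sup_{x\in X}\omega(x).
\]
The points $y,z$ range over the whole of $X$; only the metric is frozen at $x$. Finally, let $b(f)\in[0,\infty]$ be half the length of the interval $\{G(y)-\langle f,m(y)\rangle:y\in X\}$. When $b(f)$ is finite, let $\varkappa(f)$ be the midpoint of this interval. The function $b$ is closed and convex, and
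\begin{equation}\label{bias}
|G(y)-\langle f,m(y)\rangle-\varkappa(f)|\le b(f)\qquad\forall y\in X.
\end{equation}

\begin{proposition}\label{p:low}
Let $x\in X$.
\par{\rm(i)} $\omega(x)=\min_f[b(f)+\sqrt L\|f\|_x]$.
\par{\rm(ii)} If $K_j\ge3L$ for all $j$, then $\omega(x)\le5\TP_\epsilon$.
\end{proposition}
Item (i) is the duality of \cite{Don94}; both items are proved in Appendix \ref{a:low}. From now on we assume that $b(f)<\infty$ for some $f$. This holds when $X$ is bounded. If it fails, then, under the hypothesis of (ii), every estimate has infinite risk.

\section{Estimating linear forms}\label{s:main}
\subsection{The construction}
Split group $j$ into two parts, of sizes $\lfloor K_j/2\rfloor$ and $\lceil K_j/2\rceil$. Let $\wh\Theta_j$ be the usual unbiased sample covariance matrix of the first part. Let $\wh m\in\E$ collect the sample means and the unbiased sample covariance matrices of the second parts. Solve the convex program
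\begin{equation}\label{prog}
\wh\rho^{\,2}=\min_{f\in\E}\left\{b(f)^2+L\|f\|^2_{\wh\Theta}\right\},
\end{equation}
denote its unique solution by $\wh f$, and set
\begin{equation}\label{est}
\wh g=\langle\wh f,\wh m\rangle+\varkappa(\wh f).
\end{equation}
Evaluating $b$ amounts to maximizing and minimizing a linear function over $X$. Thus (\ref{prog}) can be solved efficiently whenever $X$ is a computationally tractable convex compact set.

\subsection{The result}
\begin{proposition}\label{p:main}
There is an absolute constant $C_0$ with the following property. Let
\begin{equation}\label{cond}
K_j\ge C_0\,(r_j+\ln(1/\epsilon)),\qquad 1\le j\le n.
\end{equation}
Then for every $x\in X$, with $P_x$-probability at least $1-\epsilon$,
\begin{equation}\label{oracle}
|\wh g-G(x)|\le35\,\wh\rho\qquad\mbox{and}\qquad\tfrac13\,\omega(x)\le\wh\rho\le2\,\omega(x).
\end{equation}
Consequently,
\[
\TP_\epsilon\le\Ropt_\epsilon\le\Risk_\epsilon(\wh g)\le70\,\omega_*\le350\TP_\epsilon .
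\]
\end{proposition}
The proof is in Appendix \ref{a:main}. We have not tried to optimize the constants.

If we added $\ln n$ to the right-hand side of (\ref{cond}), all the pilots would be accurate simultaneously and the proof would be routine. Under (\ref{cond}) as stated, a fixed fraction of the pilots may be inaccurate, and the worst of them is off by a power of $n$. The following general statement shows that this does no harm. It involves no Gaussian assumption.

\begin{proposition}\label{p:plug}
Let $\Phi$ be a closed convex nonnegative function, not identically $+\infty$, on a product $\E_1\times\dots\times\E_n$ of Euclidean spaces. Let $q_j$ be positive definite quadratic forms on $\E_j$, and let $\wh q_j$ be random positive definite forms, independent across $j$. Denote by $\ell_j$ the smallest $\ell\ge1$ such that $q_j/\ell\le\wh q_j\le\ell q_j$, and assume that
\[
\bE\left[\ell_j^2\,{\bf 1}\{\ell_j>2\}\right]\le\eta\le1,\qquad 1\le j\le n .
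\]
Let $\Opt=\min_f[\Phi(f)+\sum_jq_j(f_j)]$. Let $\wh{\Opt}$ and $\wh f$ be the optimal value and the solution of the same problem with $\wh q_j$ in place of $q_j$. Then, with probability at least $1-289\eta$,
\[
\Opt\le\Phi(\wh f)+\sum_jq_j(\wh f_j)\le4\,\wh{\Opt}\le12\Opt .
\]
\end{proposition}
The proof is in Appendix \ref{a:plug}.

\subsection{Application: adaptation to unknown noise}
Consider the direct product case of \cite{JN16}: $X=U\times V$, the means and $G$ depend only on $u\in U$, and the covariances depend only on $v\in V$. The guarantee in \cite{JN16} corresponds to the worst $v\in V$. Proposition \ref{p:main} gives a guarantee for each $v$.

Indeed, $\omega(u,v)$ does not change when $X$ is replaced by $U\times\{v\}$. By Proposition \ref{p:low}(ii), it is at most five times the minimax risk of the problem in which $v$ is known. So under (\ref{cond}), the interval $\wh g\pm35\wh\rho$ covers $G(u)$ with probability at least $1-\epsilon$, and on the same event its half-length is within a constant factor of the {\sl known-covariance} minimax risk. We may take for $V$ the set of all collections of positive definite matrices, so that nothing at all is assumed about the size of the noise.

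For example, let $\zeta_{jk}=a_j^Tu+\sigma_j\xi_{jk}$ with $\xi_{jk}\sim\N(0,1)$ and $u\in U$. With $C\ln(1/\epsilon)$ replicates of each measurement, not knowing the $\sigma_j$ costs only a constant factor. This holds for every design $(a_j)$, every convex $U$, and any number of measurements.

\subsection{Quadratic estimates are not enough}
The estimates of \cite[Section 5.1]{JN16}, based on either the ``basic'' or the ``full'' quadratic lifting, are polynomials of degree at most two in the observations. The next example shows that no choice of their coefficients is near-optimal in general.

Take $2p$ scalar groups with zero means and $K$ observations each, and with variances
\[
v_i^+=1+s_i+t,\qquad v_i^-=1+s_i,\qquad1\le i\le p.
\]
Let $X=\{(s,t):s\ge0,\ \sum_is_i\le p,\ 0\le t\le1\}$ and $G(s,t)=t$.

\begin{proposition}\label{p:quad}
In this example, every polynomial of degree at most two in the observations has $\epsilon$-risk at least $c/\sqrt K$. If $K\ge C_0(1+L)$, the estimate {\rm(\ref{est})} has $\epsilon$-risk at most $500\sqrt{L/(pK)}$.
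\end{proposition}
The proof is in Appendix \ref{a:quad}.

\section{Fewer observations than dimensions}\label{s:few}
We now drop the block structure. Thus $n=1$, $r_1=d$, $K_1=K$, and we omit the index $j$.

\subsection{An estimate for every dimension}
Let $X$ be compact, and let $\bar x$ maximize $\ln\det\Theta(x)$ over $X$. With $\nu=\lfloor K/2\rfloor-1$, regularize the pilot to
\[
\widetilde\Theta=\wh\Theta+\frac d\nu\,\Theta(\bar x).
\]
Replace (\ref{prog}) by the convex program
\begin{equation}\label{prog2}
\widetilde\rho^{\,2}=\min_{f=(h,H)}\left\{b(f)^2+\frac LK\max_{y\in X}\left[h^T\Theta(y)h+\Tr(H\widetilde\Theta H\Theta(y))\right]\right\}.
\end{equation}
Let $\widetilde g$ be the estimate (\ref{est}) built from the solution of (\ref{prog2}).

\begin{proposition}\label{p:few}
If $K\ge C\ln(1/\epsilon)$, then $\Risk_\epsilon(\widetilde g)\le C\sqrt{1+d/K}\;\TP_\epsilon$.
\end{proposition}
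The proof is in Appendix \ref{a:few}.

\subsection{Failure of the two-point bound}
Some power of $d/K$ must appear in Proposition \ref{p:few}, whatever estimate is used.

\begin{proposition}\label{p:fail}
Let $K\ge1$ and $d\ge CK$. There exist a simplex $X$, a linear form $G$, and an affine mapping $\Theta$ with positive definite values in $\bS^{2d}$ such that, for $K$ observations from $\N(0,\Theta(x))$,
\[
\Ropt_{1/8}\ge\tfrac12\qquad\mbox{and}\qquad\TP_{1/8}\le C\,(K/d)^{1/6}.
\]
\end{proposition}
The proof is in Appendix \ref{a:fail}; the idea is as follows. The vertices of $X$ form two exponentially large families of spiked covariances, on which $G$ equals $0$ and $1$, respectively. The families are so large that $K$ observations cannot distinguish their uniform mixtures. Yet the spikes are nearly orthogonal to each other, and this forces any two indistinguishable points of $X$ to have almost the same value of $G$.

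Let $\Lambda(d,K)$ be the supremum of $\Ropt_{1/8}/\TP_{1/8}$ over all problems in $\bR^d$ with $K$ observations, compact $X$ and nonzero minimax risk. By Propositions \ref{p:few} and \ref{p:fail}, for $K\ge C$ and all $d$,
\[
c\,(1+d/K)^{1/6}\le\Lambda(d,K)\le C\,(1+d/K)^{1/2}.
\]
(For odd $d$, add an idle coordinate to the example. For $d\le CK$, use $\Lambda\ge1$.) So {\sl the two-point bound is tight for all convex signal sets exactly when $d/K$ stays bounded}.

\subsection{Two mixtures always suffice}
The lower bound in Proposition \ref{p:fail} uses two mixtures in place of two points, as in Le Cam \cite{LC73}. This substitute never fails. Let $(P_x)_{x\in X}$ be {\sl any} dominated family, and let $G$ be {\sl any} bounded real function on $X$. Write $P_\pi=\int P_x\,\pi(dx)$. Define $\Mix_\epsilon$ as half the supremum of those $\rho\ge0$ for which there are finitely supported priors $\pi_1,\pi_2$ such that
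\[
\aff(P_{\pi_1},P_{\pi_2})>2\epsilon\quad\mbox{and}\quad|G(y)-G(z)|\ge\rho\ \ \forall y\in{\rm supp}\,\pi_1,\ z\in{\rm supp}\,\pi_2 .
\]
\begin{proposition}\label{p:mix}
For $\epsilon<1/64$ we have $\Mix_\epsilon\le\Ropt_\epsilon$ and $\Ropt_{64\epsilon}\le3\Mix_\epsilon$.
\end{proposition}
The short proof is in Appendix \ref{a:mix}; it gives no efficient algorithm. Donoho and Liu \cite{DL91} relate estimation to tests between $\{G\le t\}$ and $\{G\ge t+\rho\}$ under additional conditions. Allowing the two sets of values to interlace removes the need for such conditions.

\paragraph{Discussion.} Three questions remain open. We do not know the exact exponent of $d/K$ in $\Lambda(d,K)$. We do not know whether Proposition \ref{p:main} extends to a single observation of a centered family with commuting covariances. Finally, although the estimates and their confidence intervals are computed efficiently, we do not claim that the worst-case quantity $\omega_*$ can be.

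\appendix
\section{Proofs}
We use the following standard facts about a $\nu\times r$ matrix $Z$ with independent $\N(0,1)$ entries.
\begin{itemize}
\item[(F1)] For $t\ge0$, the event $s_{\max}(Z)>\sqrt\nu+\sqrt r+t$ has probability at most $e^{-t^2/2}$. If $\nu\ge r$, so does the event $s_{\min}(Z)<\sqrt\nu-\sqrt r-t$. See \cite{DS01}.
\item[(F2)] If $\nu\ge r\ge2$, then $\Prob\{s_{\min}(Z)\le t\}\le\big(e\sqrt\nu\,t/(\nu-r+1)\big)^{\nu-r+1}$. See \cite{CD05} and \cite[Proposition A.3]{HMT}.
\item[(F3)] For a closed nonempty set $T$ of unit vectors in $\bR^r$,
\[
\bE\min_{w\in T}\|Zw\|_2\ge\frac{\nu}{\sqrt{\nu+1}}-\bE\max_{w\in T}g^Tw,\qquad g\sim\N(0,I_r).
\]
See \cite{Gor88}.
\end{itemize}

\subsection{Proof of Proposition \ref{p:low}}\label{a:low}
\step1 Let $D=\half(X-X)$, and let $G_0,m_0$ be the linear parts of $G,m$. Then
\[
b(f)=\sup_{u\in D}[G_0(u)-\langle f,m_0(u)\rangle].
\]
Also $\omega(x)=\varphi(0)$, where
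\[
\varphi(w)=\sup\{G_0(u):\ u\in D,\ |m_0(u)-w|_x\le\sqrt L\}.
\]
It follows at once that $\omega(x)\le b(f)+\sqrt L\|f\|_x$ for every $f$. This proves (i) if $\omega(x)=\infty$.

Let $\omega(x)<\infty$. The function $\varphi$ is concave. It is nonnegative near $0$, because $0\in D$, and it is finite at $0$. Hence it has a supergradient $f$ at $0$. Thus $G_0(u)\le\omega(x)+\langle f,m_0(u)+e\rangle$ whenever $u\in D$ and $|e|_x\le\sqrt L$. Minimizing over $e$ gives $b(f)+\sqrt L\|f\|_x\le\omega(x)$, which proves (i).

\step2 Let $y,z\in X$ satisfy $|m(y)-m(z)|_x\le2\sqrt L$. Put
\[
y'=\tfrac45x+\tfrac15y,\qquad z'=\tfrac45x+\tfrac15z,\qquad\Delta=m(y')-m(z').
\]
Since $\Theta_j(x)\preceq2\Theta_j(z')$, relation (\ref{mono}) gives $|\Delta|_{z'}\le\frac45\sqrt L$. Let $e_{ji}$ be the eigenvalues of $\Theta_j(z')^{-1}\Theta_j(y')-I$. Then $|e_{ji}|\le\frac45\sqrt{L/K_j}\le\half$, so that $e_{ji}-\ln(1+e_{ji})\le e_{ji}^2$. The formula for the divergence between Gaussian distributions now gives
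\[
\KL(P_{y'}\|P_{z'})\le\half|\Delta|_{z'}^2\le\tfrac8{25}L<L/3 .
\]
By the inequality $\aff\ge\half e^{-\KL}$ \cite[Lemma 2.6]{Tsy}, we get $\aff(P_{y'},P_{z'})>\half\epsilon^{1/3}\ge2\epsilon$. As $G(y')-G(z')=\frac15[G(y)-G(z)]$, item (ii) follows. \qed

\subsection{Proof of Proposition \ref{p:plug}}\label{a:plug}
Both problems are strongly convex and so have unique solutions. If $\Opt=0$, both solutions are $0$ and the claim is trivial. Let $\Opt>0$. Call the index $j$ {\sl bad} if $\ell_j>2$.

\step1 Let $f^*$ solve the problem with the forms $q_j$. Evaluating the random objective at $f^*$, we get
\[
\wh{\Opt}\le2\Opt+R,\qquad R=\sum_{j\ {\rm bad}}\ell_j\,q_j(f_j^*).
\]
On a bad index $\ell_j\le\ell_j^2/2$, so $\bE R\le\eta\Opt/2$. Hence
\begin{equation}\label{up}
\bE\,\wh{\Opt}\le3\Opt,\qquad\Prob\{\wh{\Opt}>3\Opt\}\le\eta/2 .
\end{equation}

\step2 Fix $j$. Replace $\wh q_j$ by an independent copy $\wh q_j'$, leaving the other forms unchanged. Let $\ell_j'$ and $\wh f'$ be the resulting distortion and solution, and put $u=\wh f_j$, $u'=\wh f_j'$. We claim that
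\begin{equation}\label{stab}
q_j(u)\le36\,\ell_j^2\,\wh q_j'(u')\qquad\mbox{whenever }\ell_j'\le2 .
\end{equation}
The two objectives share the convex part $\Phi+\sum_{i\ne j}\wh q_i$. By optimality, $-\nabla\wh q_j(u)$ and $-\nabla\wh q_j'(u')$, placed in the $j$-th component, are subgradients of this part at $\wh f$ and $\wh f'$. In terms of the associated bilinear forms, monotonicity of subgradients gives
\[
\wh q_j(u,u-u')\le\wh q_j'(u',u-u').
\]
Therefore $\wh q_j(u)\le\wh q_j(u,u')+\wh q_j'(u,u')$. Since $2\wh q_j(u,u')\le\wh q_j(u)+\wh q_j(u')$, it follows that
\[
\wh q_j(u)\le\wh q_j(u')+2\,\wh q_j'(u,u').
\]
Put $a=\sqrt{q_j(u)}$ and $a'=\sqrt{q_j(u')}$. When $\ell_j'\le2$, the last inequality and the Cauchy--Schwarz inequality imply $a^2/\ell_j\le\ell_ja'^2+4aa'$. Thus $a\le(2+\sqrt5)\ell_ja'$, and
\[
a^2\le18\,\ell_j^2a'^2\le36\,\ell_j^2\,\wh q_j'(u').
\]
This is (\ref{stab}).

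\step3 Multiply (\ref{stab}) by ${\bf 1}\{\ell_j>2\}{\bf 1}\{\ell_j'\le2\}$ and take expectations. The variable $\ell_j'$ is independent of $(u,\ell_j)$, and $\Prob\{\ell_j'\le2\}\ge1-\eta/4\ge3/4$. The variable $\wh q_j'(u')$ is independent of $\ell_j$ and has the same distribution as $\wh q_j(\wh f_j)$. Hence
\[
\bE\left[q_j(\wh f_j)\,{\bf 1}\{\ell_j>2\}\right]\le48\,\eta\;\bE\,\wh q_j(\wh f_j).
\]
Put $\wh R=\sum_{j\ {\rm bad}}q_j(\wh f_j)$. Summing over $j$ and using $\Phi\ge0$ and (\ref{up}), we obtain $\bE\wh R\le144\,\eta\Opt$. So $\wh R\le\Opt/2$ with probability at least $1-288\eta$.

On this event, the quantity $S=\Phi(\wh f)+\sum_jq_j(\wh f_j)$ satisfies
\[
\Opt\le S\le2\,\wh{\Opt}+\wh R\le2\,\wh{\Opt}+S/2 .
\]
Thus $S\le4\,\wh{\Opt}$. Together with (\ref{up}), this proves the proposition. \qed

\subsection{Proof of Proposition \ref{p:main}}\label{a:main}
Fix $x\in X$ and write $\Theta_j=\Theta_j(x)$. We apply Proposition \ref{p:plug} with $\Phi=b^2$. The forms $q_j$ and $\wh q_j$ are the $j$-th terms of $L\|f\|_x^2$ and $L\|f\|^2_{\wh\Theta}$.

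\step1 {\sl The pilots.} Fix $j$ and put $r=r_j$, $\nu=\lfloor K_j/2\rfloor-1$. The matrix $W=\Theta_j^{-1/2}\wh\Theta_j\Theta_j^{-1/2}$ is distributed as $Z^TZ/\nu$. Let
\[
\lambda=\max\{\lambda_{\max}(W),\,1/\lambda_{\min}(W)\}.
\]
By (\ref{mono}), $\ell_j\le\lambda^2$. For $C_0$ large enough, $\nu\ge400r$. Then (F1) with $t=\sqrt\nu/10$ gives $\Prob\{\lambda>\sqrt2\}\le2e^{-\nu/200}$.

Next, $\bE\lambda^8\le C$. For $\lambda_{\max}(W)$ this follows from (F1). For $1/\lambda_{\min}(W)$ it follows from (F2), which yields
\[
\Prob\{s_{\min}(Z)\le s\sqrt\nu\}\le(2es)^{\nu/2},\qquad 0<s\le1/(2e).
\]
(If $r=1$, add a column to $Z$; this can only decrease $s_{\min}$.) By the Cauchy--Schwarz inequality,
\[
\bE\left[\ell_j^2{\bf 1}\{\ell_j>2\}\right]\le\bE\left[\lambda^4{\bf 1}\{\lambda>\sqrt2\}\right]\le Ce^{-\nu/400}.
\]
For $C_0$ large enough this is at most $\eta:=\epsilon/578$.

By Proposition \ref{p:low}(i), $\half\omega(x)^2\le\Opt\le\omega(x)^2$. So Proposition \ref{p:plug} shows that, with probability at least $1-\epsilon/2$,
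\begin{equation}\label{good}
b(\wh f)^2+L\|\wh f\|_x^2\le4\wh\rho^{\,2},\qquad\tfrac18\,\omega(x)^2\le\wh\rho^{\,2}\le3\,\omega(x)^2 .
\end{equation}

\step2 {\sl The second stage.} We show that if $K_j\ge\max(6,2L)$ for all $j$, then for every fixed $f$,
\begin{equation}\label{dev}
P_x\left\{|\langle f,\wh m-m(x)\rangle|>17\sqrt L\,\|f\|_x\right\}\le\epsilon/2 .
\end{equation}
Put $t=\ln(8/\epsilon)\le2L$. The sample means contribute a centered Gaussian term with variance at most $2\|f\|_x^2$. Its absolute value exceeds $2\sqrt t\,\|f\|_x$ with probability at most $2e^{-t}$.

The sample covariances contribute $\sum_ia_i(\xi_i^2-1)$, where the $\xi_i$ are independent standard normal variables. The weights $a_i$ are the eigenvalues of the matrices $\Theta_j^{1/2}H_j\Theta_j^{1/2}/\nu_j'$, each repeated $\nu_j'=\lceil K_j/2\rceil-1\ge K_j/3$ times. Thus
\[
\|a\|_2\le\sqrt3\,\|f\|_x,\qquad\|a\|_\infty\le3\|f\|_x/\min_j\sqrt{K_j}\le3\|f\|_x/\sqrt t .
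\]
We have $\ln\bE e^{s(\xi^2-1)}\le s^2/(1-2|s|)$ for $|s|<\half$. By the Chernoff argument of \cite[Lemma 1]{LM00}, the absolute value of the sum exceeds $2\|a\|_2\sqrt t+2\|a\|_\infty t$ with probability at most $2e^{-t}$.

The two thresholds add up to at most $12\sqrt t\,\|f\|_x\le17\sqrt L\,\|f\|_x$, and $4e^{-t}=\epsilon/2$. This proves (\ref{dev}).

\step3 Since $\wh f$ is independent of $\wh m$, we may apply (\ref{dev}) with $f=\wh f$. By (\ref{bias}), (\ref{good}) and (\ref{dev}), with probability at least $1-\epsilon$,
\[
|\wh g-G(x)|\le b(\wh f)+17\sqrt L\,\|\wh f\|_x\le\sqrt{290}\cdot2\wh\rho\le35\wh\rho ,
\]
and the bounds on $\wh\rho$ in (\ref{good}) hold. This proves (\ref{oracle}). The last assertion of the proposition follows from (\ref{oracle}) and Proposition \ref{p:low}(ii). \qed

\subsection{Proof of Proposition \ref{p:quad}}\label{a:quad}
\step1 Fix $x=(s,t)$. The set $I=\{i:s_i\le2\}$ has more than $p/2$ elements. Let $f$ put the weight $1/|I|$ on the variances $v_i^+$, $i\in I$, the weight $-1/|I|$ on the variances $v_i^-$, $i\in I$, and zero elsewhere. Then $b(f)=0$ and
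\[
\|f\|_x^2\le\frac{4^2+3^2}{|I|K}\le\frac{50}{pK}.
\]
Thus $\omega_*\le\sqrt{50L/(pK)}$, and the upper bound follows from Proposition \ref{p:main}.

\step2 Let $\wh g$ be a polynomial of degree at most two with $\epsilon$-risk $\rho$. By the Carbery--Wright inequality \cite{CW01}, a polynomial $\pi$ of degree at most two in Gaussian variables satisfies $\Prob\{|\pi|\le\alpha(\bE\pi^2)^{1/2}\}\le C\sqrt\alpha$ for $\alpha>0$. Hence there is an absolute constant $C_1$ such that
\[
\bE_x(\wh g-G(x))^2\le C_1^2\rho^2\qquad\forall x\in X.
\]
Let $a_i$ be the sum of the coefficients in $\wh g$ of the squares of the $K$ observations with variance $v_i^+$. Comparing the biases at $(0,0)$ and $(0,1)$ gives $|\sum_ia_i-1|\le2C_1\rho$. So either $C_1\rho>1/4$, or $a_i\ge1/(2p)$ for some $i$.

In the second case, take the signal with $s_i=p$ and all other entries zero. At this signal the variance of $\wh g$ is at least $2a_i^2(v_i^+)^2/K\ge1/(2K)$. In both cases $\rho\ge c/\sqrt K$. \qed

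\subsection{Proof of Proposition \ref{p:few}}\label{a:few}
After a linear change of coordinates we may assume that $\Theta(\bar x)=I$. Fix $x\in X$ and write $\Theta=\Theta(x)$. As in \cite{KW60}, the first-order optimality condition at $\bar x$ gives $\Tr\Theta\le d$.

\step1 We claim that, with probability at least $1-\epsilon/2$,
\begin{equation}\label{sand}
\tfrac1{16}\Theta\preceq\widetilde\Theta\preceq\gamma(\Theta+I),\qquad\gamma=8+2d/\nu .
\end{equation}
Write $\wh\Theta=\Theta^{1/2}Z^TZ\Theta^{1/2}/\nu$. By (F1) with $t=\sqrt\nu$, the upper bound holds with probability at least $1-e^{-\nu/2}$.

For the lower bound, let $v^T\Theta v=1$. If $\|v\|_2^2\ge\nu/(16d)$, then $v^T\widetilde\Theta v\ge1/16$ because of the regularizing term. For the remaining $v$, the unit vectors $w=\Theta^{1/2}v$ lie in
\[
T=\{\Theta^{1/2}v:\ v^T\Theta v=1,\ \|v\|_2^2\le\nu/(16d)\}.
\]
If $T$ is nonempty, then $\bE\max_{w\in T}g^Tw\le\sqrt{\nu\Tr\Theta/(16d)}\le\sqrt\nu/4$. By (F3), $\bE\min_T\|Zw\|_2\ge\sqrt\nu/2$. This minimum is a $1$-Lipschitz function of $Z$, so it is at least $\sqrt\nu/4$ with probability at least $1-e^{-\nu/32}$. On that event $v^T\wh\Theta v\ge1/16$ for all the remaining $v$. Since $K\ge CL$, the claim follows.

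\step2 Assume (\ref{sand}). Denote by $\psi(f,y)$ the expression in square brackets in (\ref{prog2}), divided by $K$. It is convex in $f$ and affine in $y$. By the lower bound in (\ref{sand}), $\|f\|_x^2\le16\psi(f,x)$. Hence the solution $\widetilde f$ of (\ref{prog2}) satisfies
\[
b(\widetilde f)^2+L\|\widetilde f\|_x^2\le16\widetilde\rho^{\,2}.
\]
By (\ref{bias}) and (\ref{dev}), outside a further event of probability $\epsilon/2$ we have $|\widetilde g-G(x)|\le4\sqrt{290}\,\widetilde\rho$.

\step3 Since $X$ is compact, the minimax theorem gives
\[
\widetilde\rho^{\,2}=\max_{y\in X}\inf_f[b(f)^2+L\psi(f,y)].
\]
Given $y$, put $z=(x+\bar x+y)/3\in X$. Then $\Theta(y)\preceq3\Theta(z)$, and $\widetilde\Theta\preceq3\gamma\Theta(z)$ by (\ref{sand}). So $\psi(f,y)\le9\gamma\|f\|_z^2$. Proposition \ref{p:low} now yields
\[
\widetilde\rho^{\,2}\le9\gamma\,\omega_*^2\le225\,\gamma\TP_\epsilon^2 .
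\]
It remains to note that $\gamma\le C(1+d/K)$. \qed

\subsection{Proof of Proposition \ref{p:fail}}\label{a:fail}
Put
\[
k=\lceil\sqrt{Kd}\,\rceil<d,\qquad\lambda=d/k,\qquad\delta=\frac1{8\sqrt{Kk}},\qquad N=\lceil e^{210Kd}\rceil .
\]
Note that $k^2/d\le4K$, $K\le k/\lambda$, $\lambda\le k$ and $\lambda\ge\half\sqrt{d/K}$. Let $\Pi_1,\dots,\Pi_{2N}$ be independent, uniformly distributed orthogonal projectors of rank $k$ in $\bR^d$. Put $t_i=0$ for $i\le N$ and $t_i=1$ for $i>N$. Let $X$ be the standard simplex in $\bR^{2N}$, and let
\[
G(x)=\sum_it_ix_i,\qquad\Theta(x)=\begin{bmatrix}\Theta_+(x)&0\\0&\Theta_-(x)\end{bmatrix},\qquad\Theta_\pm(x)=I+\lambda\sum_ix_i(1\pm\delta t_i)\Pi_i .
\]
We show that some realization of the projectors has the required properties.

\step1 {\sl The two mixtures are close.} Let $Q_{\Pi,t}$ be the distribution of the $K$ observations at a vertex with projector $\Pi$ and label $t$. Let $\bar Q_t$ be its average over a uniformly distributed $\Pi$.

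For fixed $\Pi$, the covariance with label $1$ has, relative to the one with label $0$, the eigenvalues $1\pm\lambda\delta/(1+\lambda)$, each with multiplicity $k$. All other relative eigenvalues equal $1$. Hence $\KL(Q_{\Pi,1}\|Q_{\Pi,0})\le Kk\delta^2=1/64$. By Pinsker's inequality and convexity, $\TV(\bar Q_0,\bar Q_1)\le0.09$.

Let $\wh Q_t$ be the average of $Q_{\Pi_i,t}$ over the $N$ vertices with label $t$, and put $p=dQ_{\Pi,t}/d\bar Q_t$. Under the joint law of $\Pi$ and the observations, $\bE\ln p$ is their mutual information. It does not exceed the average divergence of $Q_{\Pi,t}$ from the standard Gaussian distribution, so
\[
\bE\ln p\le\tfrac K2\,\lambda k\,[(1+\delta t)+(1-\delta t)]=Kd .
\]
The negative part of $\ln p$ has expectation at most $1/e$. By Markov's inequality, $\Prob\{p>e^{200Kd}\}\le0.01$.

Split $p$ into the parts where $p\le e^{200Kd}$ and where $p>e^{200Kd}$. Bound the fluctuation of the empirical average of the first part by its variance, and that of the second part by twice its mean. This gives the soft covering bound
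\[
\bE\,\TV(\wh Q_t,\bar Q_t)\le\half\sqrt{e^{200Kd}/N}+0.01\le0.02 .
\]
So, with probability at least $3/4$, we have $\TV(\wh Q_0,\wh Q_1)\le0.09+0.16=1/4$. On this event $\Ropt_{1/8}\ge\half$. Indeed, an estimate with smaller risk would yield a test between $\wh Q_0$ and $\wh Q_1$ with total error at most $1/4$, whereas $\aff(\wh Q_0,\wh Q_1)\ge3/4$.

\step2 {\sl The projectors are nearly orthogonal.} For $i\ne j$, the quantity $\Tr(\Pi_i\Pi_j)$ is distributed as $\|\Pi O\Pi\|_F^2$, where $\Pi$ is a fixed projector of rank $k$ and $O$ is Haar distributed on $SO(d)$. Its mean is $k^2/d$.

A $1$-Lipschitz function on $SO(d)$ exceeds its mean by $s$ with probability at most $e^{-(d-2)s^2/24}$ \cite[Theorem 5.17]{Meckes}. Apply this to $O\mapsto\|\Pi O\Pi\|_F$ with $s^2=CK$, and take a union bound over the at most $2N^2\le e^{425Kd}$ pairs. With probability at least $3/4$,
\begin{equation}\label{coh}
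\Tr(\Pi_i\Pi_j)\le CK\le Ck/\lambda\qquad\forall i\ne j .
\end{equation}
Fix a realization for which both (\ref{coh}) and the conclusion of 1$^0$ hold.

\step3 {\sl Indistinguishable pairs.} Let $x,y\in X$ satisfy $\aff(P_x,P_y)>1/4$. Then the Hellinger affinity $\int\sqrt{dP_xdP_y}$ also exceeds $1/4$. If $1+e_l$ are the eigenvalues of $\Theta(x)^{-1}\Theta(y)$, this means that
\[
\frac K2\sum_l\ln\cosh\left(\half\ln(1+e_l)\right)<\ln4 .
\]
Each $|\ln(1+e_l)|$ is therefore bounded by an absolute constant, and so $\sum_le_l^2\le C/K$. Put
\[
u=y-x,\qquad M=I+\lambda\sum_ix_i\Pi_i,\qquad D=\lambda\sum_iu_i\Pi_i,\qquad D_1=\lambda\sum_it_iu_i\Pi_i .
\]
We have $\Theta_\pm(y)-\Theta_\pm(x)=D\pm\delta D_1$ and $\Theta_\pm(x)\preceq2M$. Hence
\[
\|M^{-1/2}(D\pm\delta D_1)M^{-1/2}\|_F\le C/\sqrt K .
\]
Write $[H]=\|M^{1/2}HM^{1/2}\|_F$. Taking the sum and the difference of the two matrices, we get, for all $H\in\bS^d$,
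\begin{equation}\label{tests}
|\Tr(HD)|\le C\,[H]/\sqrt K,\qquad|\Tr(HD_1)|\le C\sqrt k\,[H].
\end{equation}
Our aim is to bound $G(y)-G(x)=\Tr(D_1)/d$.

\step4 Apply the first inequality in (\ref{tests}) with $H=\Pi_i$. We have $\|\Pi_i\Pi_j\Pi_i\|_F\le\Tr(\Pi_i\Pi_j)$ and $\|u\|_1\le2$. So (\ref{coh}) gives
\[
[\Pi_i]=\|\Pi_iM\Pi_i\|_F\le\sqrt k\,(1+\lambda x_i)+Ck,\qquad|\Tr(\Pi_iD)-\lambda ku_i|\le Ck .
\]
Consequently,
\begin{equation}\label{ui}
|u_i|\le C\left(\frac1\lambda+\frac{x_i}{\sqrt{Kk}}\right).
\end{equation}

\step5 Let $\tau=\lambda^{1/3}$, and let $E$ be the spectral projector of $M$ corresponding to its eigenvalues larger than $\tau$. Since $\Tr M=2d$, we have $[I-E]^2\le2\tau d$. By the second inequality in (\ref{tests}),
\[
|\Tr((I-E)D_1)|/d\le C\sqrt{\tau/\lambda}.
\]
Further, $E\preceq I$ and $E\preceq M/\tau$. With (\ref{coh}), this gives
\[
\frac{\Tr(E\Pi_i)}k\le\min\left\{1,\frac{C+\lambda x_i}\tau\right\}\le\frac C\tau+\min\left\{1,\frac{\lambda x_i}\tau\right\}.
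\]
Using $\|u\|_1\le2$ for the first term and (\ref{ui}) for the second, we obtain
\[
\frac{|\Tr(ED_1)|}d\le\sum_i|u_i|\frac{\Tr(E\Pi_i)}k\le\frac C\tau+C\sum_i\left(\frac{x_i}\tau+\frac{x_i}{\sqrt{Kk}}\right)\le C\left(\frac1\tau+\frac1{\sqrt\lambda}\right).
\]
Adding the two estimates yields $|G(y)-G(x)|\le C\lambda^{-1/3}\le C(K/d)^{1/6}$, as required. \qed

\subsection{Proof of Proposition \ref{p:mix}}\label{a:mix}
An estimate with $\epsilon$-risk below $\rho/2$ yields a test, with total error at most $2\epsilon$, between any two sets of signals whose values of $G$ are $\rho$-separated. This proves the first inequality.

For the second, let $\rho>2\Mix_\epsilon$ and $J(x)=\lfloor G(x)/\rho\rfloor$. Fix a finitely supported prior $\pi$. Draw $x\sim\pi$, an observation from $P_x$, and then $x'$ from the posterior distribution. Colour the integers $1$ or $2$ by independent fair coin tosses. Let $S_a$ be the set of signals $y$ for which $J(y)$ and $J(y)+1$ both have colour $a$. The values of $G$ on $S_1$ and on $S_2$ are $\rho$-separated.

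Let $p$ and $p_a$ be the densities of $P_\pi$ and of $\int_{S_a}P_y\,\pi(dy)$. For every colouring, the definition of $\Mix_\epsilon$ gives
\[
\Prob\{x\in S_1,\ x'\in S_2\}=\int\frac{p_1p_2}p\le\int\min(p_1,p_2)\le2\epsilon .
\]
If $|J(x)-J(x')|\ge2$, the event on the left has probability $1/16$ over the colouring. Hence $\Prob\{|J(x)-J(x')|\ge2\}\le32\epsilon$.

So, for every finitely supported prior, some randomized rule recovers $J(x)$ up to $\pm1$ with error probability at most $32\epsilon$. There are finitely many actions and the family is dominated. The randomized rules therefore form a weak$^*$ compact convex set on which the error probabilities are affine and continuous. By the minimax theorem, a single rule has error probability at most $32\epsilon$ for all $x\in X$.

Replace the random output of this rule by its median $\wh J$. This at most doubles the error probability. The estimate $(\wh J+\half)\rho$ is then within $3\rho/2$ of $G(x)$ with probability at least $1-64\epsilon$. Letting $\rho\downarrow2\Mix_\epsilon$ completes the proof. \qed

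\end{document}
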